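\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf{1}}

\title[Descents of a Mallows permutation and its inverse]{A short proof of the central limit theorem for descents of a Mallows permutation and its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of He's normal approximation bound for $\des(w)+\des(w^{-1})$, where $w$ is a Mallows permutation of any size and parameter. The resulting bound is stronger than the original. The main estimate, on the variance of the number of adjacent entries with consecutive values, follows from a one-line bijection. The same bijection gives the covariance of $\des(w)$ and $\des(w^{-1})$ exactly. This yields He's joint central limit theorem without renewal theory, with limiting correlation $(1-q)/(1-q+q^2)$ for $q\le1$.
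\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $q>0$. A random permutation $w\in S_n$ is \emph{Mallows distributed} if its probability is proportional to $q^{\inv(w)}$, where $\inv$ counts inversions. Let $\des(w)$ be the number of $i$ with $w(i)>w(i+1)$, and put
\[
D=\des(w),\qquad D'=\des(w^{-1}),\qquad r=\min(q,1/q).
\]
Throughout, $Z$ is standard normal and $\|\cdot\|$ is the (essential) supremum norm.

\subsection*{Previous results}
For $q=1$, Vatutin \cite{V} proved that $D$ and $D'$ are asymptotically independent and normal. Other approaches to the uniform case are due to Chatterjee and Diaconis \cite{CD} and \"Ozdemir \cite{O}. For general $q$, let $W$ be $D+D'$ standardized to mean $0$ and variance $1$. He \cite[Theorem 1.1]{He} gave the bound
\begin{equation}\label{eq:He}
|\E h(W)-\E h(Z)|\le\frac{331\|h\|+167\,r^{-1/2}\|h'\|}{\sqrt{n-1}}
\end{equation}
for continuous, piecewise continuously differentiable $h$. Theorem 1.2 of \cite{He} is a joint central limit theorem for $(D,D')$. The limiting correlation lies in $(0,1)$ for fixed $q\ne1$, equals $0$ if $q\to1$, and equals $1$ if $r\to0$ and $nr\to\infty$.

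The proof of \eqref{eq:He} uses the size-bias form of Stein's method \cite{GR} and estimates six types of covariance sums. The hardest of these require separate ranges of $q$, bounds on the joint law of up to six entries of $w$, and an optimized cutoff. The limiting correlation is obtained, without a closed form, from the regenerative structure of the infinite Mallows permutation. Sun \cite{S} extended the central limit theorem for $D+D'$ to finite Coxeter groups using He's results and method, and gave Wasserstein bounds. I know of no other proof of \eqref{eq:He}.

\subsection*{Results}

\begin{theorem}\label{thm:main}
For all $n\ge2$, all $q>0$ and all Lipschitz $h:\mathbb R\to\mathbb R$,
\[
|\E h(W)-\E h(Z)|\le\frac{48\,r^{-1/2}\|h'\|}{\sqrt{n-1}}.
\]
\end{theorem}

This implies \eqref{eq:He}, since a function $h$ as in \eqref{eq:He} is Lipschitz whenever the right side of \eqref{eq:He} is finite.

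\begin{theorem}\label{thm:joint}
Let $\rho(r)=(1-r)/(1-r+r^2)$. For all $n\ge2$ and $q>0$,
\[
\left|\frac{\Cov(D,D')}{\Var D}-\rho(r)\right|\le\frac{8r}{n-1}.
\]
If $q=q_n$ is such that $r_n\to r_\infty\in[0,1]$ and $nr_n\to\infty$, then $(D-\E D,\,D'-\E D')/\sqrt{\Var D}$ converges in distribution to a centered normal vector with unit variances and correlation $\rho(r_\infty)$.
\end{theorem}

Since $\rho(0)=1$, $\rho(1)=0$ and $0<\rho<1$ on $(0,1)$, this contains every case of \cite[Theorem 1.2]{He}. It also supplies the rate for the correlation that is left open in \cite[Remark 1.3]{He}.

\subsection*{What is new}
The main contribution is the proof. As in \cite{He}, we use Stein's method and swap adjacent entries. This move comes from the couplings of Goldstein \cite{G} and Conger and Viswanath \cite{CV}, and our Taylor expansion is the usual one of \cite{GR}. There are three simplifications.
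\begin{enumerate}
\item By symmetry and the triangle inequality, only two variances are needed, and one of them is immediate. We never estimate a covariance between a local statistic of $w$ and one of $w^{-1}$.
\item The other variance corresponds to the hard part of \cite{He} (Section 6.2 there). Lemma \ref{lem:bonds} bounds it in one paragraph, for all $q\le1$ at once.
\item Two geometric sums replace the renewal theory of \cite[Section 3]{He}.
\end{enumerate}

The only result quoted in the proof of Theorem \ref{thm:main} is the standard bound on the solution of Stein's equation \cite[Lemma 2.4]{CGS}: for each Lipschitz $h$ there is a function $f$ with Lipschitz derivative such that
\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-\E h(Z),\qquad \|f'\|\le\sqrt{2/\pi}\,\|h'\|,\qquad \|f''\|\le2\|h'\|.
\end{equation}

\section{Preliminaries}

Since $\inv(w^{-1})=\inv(w)$, the pairs $(D,D')$ and $(D',D)$ have the same law. Note that $D'$ counts the values $v$ such that $v+1$ stands to the left of $v$ in the word $w(1)\cdots w(n)$. Reversing this word therefore replaces $(D,D')$ by $(n-1-D,\,n-1-D')$. It also replaces $\inv(w)$ by $\binom n2-\inv(w)$, and hence $q$ by $1/q$. Centered normal laws are symmetric, so \emph{we assume from now on that $q\le1$}. Write
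\[
[k]=1+q+\dots+q^{k-1},\qquad [0]=0,\qquad p=\frac q{1+q},\qquad \lambda=(n-1)p.
\]
Note that $q\le2p$.

The \emph{pattern} of $w$ on a set of positions is the relative order of the entries there. We use two standard facts.

\begin{enumerate}
\item[(A)] \emph{The pattern of $w$ on an interval $I$ is Mallows distributed with parameter $q$, and is independent of the entries outside $I$.} Indeed, rearranging the entries in $I$ does not change the number of inversions that involve a position outside $I$.
\item[(B)] \emph{Given $w(k+1),\dots,w(n)$, the entry $w(k)$ is the $t$-th largest of $w(1),\dots,w(k)$ with probability $q^{t-1}/[k]$.} This follows from (A) with $I=\{1,\dots,k\}$, because $w(k)$ then forms $t-1$ inversions with the earlier entries, whatever their pattern.
\end{enumerate}

For $1\le i\le n-1$ let
\[
d_i=\one\{w(i)>w(i+1)\},\qquad b_i=\one\{w(i)=w(i+1)+1\}.
\]
Then $D=\sum_i d_i$, and we put $B=\sum_i b_i$. By (A), $\E b_i\le\E d_i=p$.

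\section{The key estimate}

\begin{lemma}\label{lem:gap}
Let $1\le t<k\le n$, and let $a_1>\dots>a_k$ be the entries $w(1),\dots,w(k)$ in decreasing order. Then
\[
\Prob(a_t>a_{t+1}+1)=q^t\Prob(a_1<n)\le q^t.
\]
\end{lemma}

\begin{proof}
A permutation is specified by choosing freely $(a_1,\dots,a_k)$, the pattern on the first $k$ positions, and the pattern on the other positions. The number of inversions between the two blocks is $a_1+\dots+a_k-\binom{k+1}2$. So the probability of $(a_1,\dots,a_k)$ is proportional to $q^{a_1+\dots+a_k}$. Adding $1$ to each of $a_1,\dots,a_t$ is a bijection from the sequences with $a_1<n$ to those with $a_t>a_{t+1}+1$, and it multiplies probabilities by $q^t$.
\end{proof}

\begin{lemma}\label{lem:bonds}
$\Var B\le7\lambda$.
\end{lemma}

\begin{proof}
Fix $j$ with $3\le j\le n-1$, and sort the first $j-1$ entries as $a_1>\dots>a_{j-1}$. For $i\le j-2$, let $c_i$ be the indicator that $(w(i),w(i+1))=(a_t,a_{t+1})$ for some $t$. Then $b_i\le c_i$. Moreover $c_i$ depends only on the pattern on $\{1,\dots,j-1\}$, so it is independent of $b_j$ by (A). Hence
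\[
\Cov(b_i,b_j)\le\E(c_ib_j)-\E b_i\,\E b_j=\E(c_i-b_i)\,\E b_j.
\]
If $c_i-b_i=1$, the corresponding $t$ satisfies $a_t>a_{t+1}+1$, and different $i$ give different $t$. Also $\E b_j\le1/[j]$, by (B) with $k=j$. Lemma \ref{lem:gap} now gives
\[
\sum_{i\le j-2}\Cov(b_i,b_j)\le\frac{q+q^2+\dots+q^{j-2}}{[j]}\le q\le2p.
\]
Each remaining term $\Var b_j$ or $\Cov(b_{j-1},b_j)$ is at most $\E b_j\le p$. Therefore $\Var B\le(n-1)(p+2p+4p)=7\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $w^i$ be $w$ with the entries in positions $i$ and $i+1$ swapped. The map $w\mapsto w^i$ pairs each permutation having $d_i=1$ with one having $d_i=0$ and $1/q$ times its probability. Thus $\E[(1-d_i)g(w)]=q^{-1}\E[d_i\,g(w^i)]$ for every $g:S_n\to\mathbb R$. Since $(1+q)(d_i-p)=d_i-q(1-d_i)$, summing over $i$ gives
\begin{equation}\label{eq:parts}
(1+q)\Cov(D,g(w))=\sum_{i}\E\big[d_i\,\big(g(w)-g(w^i)\big)\big].
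\end{equation}

Suppose $d_i=1$. The swap removes the descent at $i$, and creates one at $i-1$ (respectively $i+1$) exactly when $w(i-1)$ (respectively $w(i+2)$) lies between the two swapped values. It changes $D'$ only when the swapped values are consecutive, and then lowers it by $1$. So in all cases
\begin{equation}\label{eq:swap}
d_i\big(D(w)-D(w^i)\big)=\ell_i,\qquad d_i\big(D'(w)-D'(w^i)\big)=b_i,
\end{equation}
where
\[
\ell_i=d_i-\one\{w(i+1)<w(i-1)<w(i)\}-\one\{w(i+1)<w(i+2)<w(i)\}
\]
and an indicator involving $w(0)$ or $w(n+1)$ is $0$. Note that $|\ell_i|\le d_i$. With $L=\sum_i\ell_i$, equations \eqref{eq:parts} and \eqref{eq:swap} give
\begin{equation}\label{eq:moments}
(1+q)\Var D=\E L,\qquad (1+q)\Cov(D,D')=\E B.
\end{equation}

The two subtracted indicators in $\ell_i$ detect the patterns $231$ and $312$ on three consecutive positions. By (A), each pattern has probability $q^2/([2][3])=pq/[3]\le p/3$. Further, $\ell_i$ depends only on the pattern on positions $i-1,\dots,i+2$. So $\ell_i$ and $\ell_j$ are independent for $|i-j|\ge4$, again by (A). As $\Var\ell_i\le\E d_i=p$, every other covariance is at most $p$. Hence
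\begin{equation}\label{eq:L}
\E L=\lambda-\frac{2(n-2)pq}{[3]}\ge\frac\lambda3,\qquad \Var L\le7\lambda.
\end{equation}

It costs nothing to treat all linear combinations of $D$ and $D'$ together.

\begin{proposition}\label{prop:linear}
Let $|\alpha|,|\beta|\le1$, and suppose $X=\alpha D+\beta D'$ has mean $\mu$ and variance $\sigma^2>0$. For every Lipschitz $h$,
\[
\left|\E h\Big(\frac{X-\mu}{\sigma}\Big)-\E h(Z)\right|\le\frac{4\lambda}{(1+q)\sigma^2}\left(\sqrt{\frac{14}{\pi\lambda}}+\frac2\sigma\right)\|h'\|.
\]
\end{proposition}

\begin{proof}
Put $\delta_i=\alpha\ell_i+\beta b_i$ and $T=\sum_i\delta_i=\alpha L+\beta B$. Then $|\delta_i|\le2d_i$. Let $F$ have a Lipschitz derivative. By \eqref{eq:parts}, \eqref{eq:swap} and Taylor's theorem,
\[
(1+q)\Cov(D,F(X))=\sum_i\E[F(X)-F(X-\delta_i)]=\E[TF'(X)]+R,
\]
where $|R|\le\frac12\|F''\|\sum_i\E\delta_i^2\le2\lambda\|F''\|$. By \eqref{eq:moments}, $\E T=(1+q)\Cov(D,X)$. By \eqref{eq:L} and Lemma \ref{lem:bonds},
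\[
\E|T-\E T|\le\sqrt{\Var L}+\sqrt{\Var B}\le2\sqrt{7\lambda}.
\]
Therefore
\[
\big|\Cov(D,F(X))-\Cov(D,X)\E F'(X)\big|\le\frac2{1+q}\Big(\sqrt{7\lambda}\,\|F'\|+\lambda\|F''\|\Big).
\]
The same bound holds with $D'$ as the first argument of both covariances: exchange $\alpha$ and $\beta$, and use that $(D,D')$ and $(D',D)$ have the same law. Combining the two bounds with weights $\alpha$ and $\beta$ gives
\[
\big|\Cov(X,F(X))-\sigma^2\E F'(X)\big|\le\frac4{1+q}\Big(\sqrt{7\lambda}\,\|F'\|+\lambda\|F''\|\Big).
\]
Take $F(x)=\sigma^{-1}f((x-\mu)/\sigma)$ with $f$ from \eqref{eq:stein}. The left side becomes $|\E h((X-\mu)/\sigma)-\E h(Z)|$, while $\|F'\|\le\sqrt{2/\pi}\,\|h'\|/\sigma^2$ and $\|F''\|\le2\|h'\|/\sigma^3$.
\end{proof}

Now take $\alpha=\beta=1$ and write $m=q(n-1)$, so that $\lambda\ge m/2$. By \eqref{eq:moments} and \eqref{eq:L},
\[
\sigma^2=\frac{2(\E L+\E B)}{1+q}\ge\frac{2\lambda}{3(1+q)}\ge\frac m6.
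\]
The bound in Proposition \ref{prop:linear} is therefore at most
\[
6\Big(\sqrt{28/\pi}+\sqrt{24}\Big)\frac{\|h'\|}{\sqrt m}\le6(3+5)\frac{\|h'\|}{\sqrt m}=\frac{48\|h'\|}{\sqrt{q(n-1)}}.
\]
This proves Theorem \ref{thm:main}. \qed

\section{The exact covariance and the joint limit}

\begin{lemma}\label{lem:exact}
For $1\le j\le n-1$,
\[
\E b_j=\frac q{[3]}\left(\frac{1-q}{1+q}+\frac{q^j+q^{n-j}+q^n}{[n]}\right).
\]
\end{lemma}

\begin{proof}
Sort the first $j+1$ entries as $a_1>\dots>a_{j+1}$. Then $b_j=1$ exactly when, for some $t\le j$, we have $(w(j),w(j+1))=(a_t,a_{t+1})$ and $a_t=a_{t+1}+1$. Condition on the entries after position $j+1$, which determine $a_1,\dots,a_{j+1}$. By two applications of (B), the first event has conditional probability $(q^t/[j+1])(q^{t-1}/[j])$. Since $w^{-1}$ has the same law as $w$, (B) also gives
\[
\Prob(a_1<n)=\Prob(w^{-1}(n)>j+1)=\Prob(w(n)>j+1)=\frac{[n-j-1]}{[n]}.
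\]
So by Lemma \ref{lem:gap},
\[
\E b_j=\sum_{t=1}^j\frac{q^{2t-1}}{[j][j+1]}\left(1-q^t\,\frac{[n-j-1]}{[n]}\right).
\]
Put $y=q^j$. Substitute $[n-j-1]=[n]-q^{n-j-1}[j+1]$ and the geometric sums
\[
\sum_{t=1}^jq^{2t-1}=\frac{q[j](1+y)}{[2]},\qquad \sum_{t=1}^jq^{3t-1}=\frac{q^2[j](1+y+y^2)}{[3]}
\]
to get
\[
\E b_j=\frac q{[3]}\left(\frac{[3](1+y)-q[2](1+y+y^2)}{[2][j+1]}+\frac{q^{n-j}+q^n+q^{n+j}}{[n]}\right).
\]
The first numerator in the parentheses factors as $(1-qy)(1+[2]y)$, and $1-qy=(1-q)[j+1]$. That fraction therefore equals $(1-q)/(1+q)+(1-q)q^j$. Finally, $(1-q)q^j=(q^j-q^{n+j})/[n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Sum Lemma \ref{lem:exact} over $j$, and use \eqref{eq:moments} and \eqref{eq:L}. This gives
\begin{align}
\Cov(D,D')&=\frac{q}{[2]^2[3]}\Big((n-1)(1-q)+(1+q)\varepsilon\Big),\label{eq:cov}\\
\Var D&=\frac{q}{[2]^2[3]}\Big((n-1)(1-q+q^2)+2q\Big),\label{eq:var}
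\end{align}
where $\varepsilon=(2q[n-1]+(n-1)q^n)/[n]$. We have $0\le\varepsilon\le3q$, because $[n]\ge[n-1]$ and $[n]\ge nq^{n-1}$. Since $0\le\rho(q)\le1$ and $1-q+q^2\ge3/4$,
\[
\left|\frac{\Cov(D,D')}{\Var D}-\rho(q)\right|=\frac{|(1+q)\varepsilon-2q\rho(q)|}{(n-1)(1-q+q^2)+2q}\le\frac{6q}{\frac34(n-1)}=\frac{8q}{n-1}.
\]

Now let $q_n\to r_\infty$ and $nq_n\to\infty$. Then $\lambda\to\infty$, and $\Var D\ge\lambda/6$ by \eqref{eq:moments} and \eqref{eq:L}. Fix $\alpha,\beta\in[-1,1]$ and let $X=\alpha D+\beta D'$. By the estimate just proved,
\[
\frac{\Var X}{\Var D}\longrightarrow\tau^2:=\alpha^2+\beta^2+2\alpha\beta\rho(r_\infty).
\]
If $\tau^2>0$, the bound in Proposition \ref{prop:linear} is $O(\lambda^{-1/2})\|h'\|$, so $(X-\E X)/\sqrt{\Var D}$ converges in distribution to $N(0,\tau^2)$. If $\tau^2=0$, the same holds by Chebyshev's inequality. Every linear combination of $D$ and $D'$ is a multiple of such an $X$, so the Cram\'er--Wold device completes the proof.
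\end{proof}

\subsection*{Related formulas}
Formula \eqref{eq:var} is in Borodin, Diaconis and Fulman \cite[Proposition 5.2]{BDF}. An identity equivalent to the second one in \eqref{eq:moments} appears in \cite[Section 3]{He}. Clusters of consecutive values in Mallows permutations were studied by Pinsky \cite{P} and Rybarczyk \cite{R}. Rybarczyk's asymptotic formula for their mean includes
\[
\E B\sim\frac{q(1-q)}{[2][3]}\,n
\]
when $q$ is bounded away from $0$ and $(1-q)n/\log n\to\infty$. This agrees with Lemma \ref{lem:exact}, and the value of $\rho(q)$ for fixed $q$ could also be deduced by combining \cite{R} with \cite{He}. To my knowledge, the exact formula \eqref{eq:cov} and the uniform error bound in Theorem \ref{thm:joint} are new.

\end{document}
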